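\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}

\title{Entropy of cones and type III Ricci flows\\ Two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Ozuch's paper on Perelman's
functionals on cones.

We first determine when the $\lambda$ and $\nu$-functionals of the cone over
a closed manifold $N^n$ are finite: both are finite exactly when
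$\lambda^N\geqslant n-1$. The proof applies the $L^1$ Sobolev inequality to
the square of the test function. It also corrects the original statement,
according to which $\nu=-\infty$ when $\lambda^N=n-1$.

We then construct, from one weighted maximum principle, a type III Ricci flow
coming out of any cone whose link is $C^0$-close to the unit sphere.
\end{abstract}

\tableofcontents

\section{Introduction}

Cones appear both where a Ricci flow becomes singular and where it is
restarted. It is therefore useful to know on which cones Perelman's
functionals \cite{Per} are finite, and which cones are initial data of a
smooth flow. Ozuch \cite{Oz} proved one theorem on each question. On compact
spaces with conical points, the functionals were also studied by Dai and Wang
\cite{DW1,DW2} and by Kr\"oncke and Vertman \cite{KV}. For flows from conical
or rough data, see \cite{Sim,SSS,KL,DL,GS}.

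We reprove both theorems without using any result of \cite{Oz}. One
borderline assertion of the first theorem is false, and we prove its
opposite. All the other assertions of the two theorems are obtained in full.
References to \cite{Oz} are to the arXiv version.

Apart from basic calculus, ordinary differential equations and the maximum
principle, we use three classical facts:
\begin{itemize}
\item on a closed connected manifold, the first eigenvalue of a Schr\"odinger
operator has a smooth positive eigenfunction;
\item the Euclidean inequality
$\|w\|_{L^{m/(m-1)}}\leqslant A_m\|\nabla w\|_{L^1}$ holds for compactly
supported Lipschitz functions on $\RR^m$;
\item on a closed manifold, the Ricci--DeTurck flow has a smooth solution for
a short time from any smooth metric \cite{DeT}.
\end{itemize}

\subsection{Definitions}

Throughout, $(N,g^N)$ is a closed Riemannian manifold of dimension
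$n\geqslant2$, and $m=n+1$. The \emph{cone} over $N$, with its tip removed, is
\[
(C(N),g^C)=\big((0,\infty)\times N,\ dr^2+r^2g^N\big).
\]
We write $\lambda^N$ for the lowest eigenvalue of $-4\Delta^N+\R^N$, where
$\R^N$ is the scalar curvature.

A Ricci flow $(M,g_t)_{t>0}$ is \emph{immortal of type III} if it exists for
all $t>0$ and $t|\Rm|$ is bounded. It \emph{comes out of $C(N)$} if, as
$t\to0$:
\begin{enumerate}
\item $(M,g_t)$ tends to the cone, tip included, in the Gromov--Hausdorff
sense;
\item $g_t\to\Phi_0^*g^C$ in $C^\infty_{loc}(M\setminus\{p\})$, for some point
$p$ and some diffeomorphism $\Phi_0:M\setminus\{p\}\to C(N)$.
\end{enumerate}
A metric $g$ on $M$ is \emph{asymptotic to $C(N)$} if there is a
diffeomorphism $\phi$ from some region $\{r>r_0\}$ onto the complement of a
compact set such that $r^k|\nabla^k(\phi^*g-g^C)|\to0$ as $r\to\infty$, for
every $k\geqslant 0$. Norms and derivatives here are those of $g^C$.

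\subsection{The results}

\subsubsection{Cones with finite $\lambda$, $\mu$ and $\nu$-functionals}

The functionals are recalled in Section \ref{sec:functionals}.

\begin{thm}\label{thm:entropy}
For every $\tau>0$ we have $\mu^{C(N)}(\tau)=\nu^{C(N)}$. Moreover:
\begin{itemize}
\item if $\lambda^N<n-1$, then $\lambda^{C(N)}=-\infty$ and
$\nu^{C(N)}=-\infty$;
\item if $\lambda^N\geqslant n-1$, then $\lambda^{C(N)}=0$ and
$\nu^{C(N)}>-\infty$.
\end{itemize}
\end{thm}

\begin{rem}[The borderline case]
This is \cite[Theorem 1.1]{Oz}, except that $\nu^{C(N)}=-\infty$ is asserted
there when $\lambda^N=n-1$. The argument for that case
\cite[Section 2.3.1]{Oz} takes $a=\frac{n-1}2$ in
$\int_0^{r_0}r^{n-2a}\log r\,dr$ and evaluates $r^{n-2a}$ as $r^{-1}$. Its
value is $r$, so the integral converges. The round sphere of radius $\sqrt n$
is a counterexample to the original assertion. The discrepancy does not come
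from the choice of test functions: see Appendix \ref{app}.
\end{rem}

The proof in \cite{Oz} separates variables, estimates the entropy of the link
at all scales, and combines radial Hardy and logarithmic Sobolev inequalities.
A more direct route, taken in \cite{DW2} for compact spaces, is to control the
Dirichlet energy by $\F$ and then use the $L^2$ Sobolev inequality. Both need
room to spare in Hardy's inequality, and so both stop short of
$\lambda^N=n-1$.

We apply the $L^1$ Sobolev inequality to $u^2$ instead. The error term is then
$\int u^2/r$ rather than $\int u^2/r^2$, and one integration by parts controls
it. Nothing has to be absorbed, and the same few lines cover the whole range
$\lambda^N\geqslant n-1$.

\begin{rem}
The ingredients are classical. They are the ground state substitution (see
\cite{FS}), the computation behind the hydrogen uncertainty principle, the
covering of a cone by Euclidean sectors (see \cite[Section 3]{DW2}), and the
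passage to an entropy bound by Jensen's inequality. The closest earlier
borderline result is the Gagliardo--Nirenberg inequality for the critical
Hardy form on $\RR^m$, which follows from work of Brezis and V\'azquez
\cite{BV} or of Frank \cite{Fr}; see \cite[Section 1]{DN}. We do not use it,
but it gives an independent check of the counterexample above.
\end{rem}

\subsubsection{Type III flows coming out of nearly Euclidean cones}

\begin{thm}\label{thm:flow}
For each $n\geqslant2$ there are $0<\beta_1<1<\beta_2$ with the following
property. If a smooth metric $g^N$ on $N=\mathbb S^n$ satisfies
\[
\beta_1^2\,g^{\mathbb S^n}\leqslant g^N\leqslant\beta_2^2\,g^{\mathbb S^n},
\]
then there is a complete immortal type III Ricci flow $(\RR^{n+1},g_t)_{t>0}$
which comes out of $C(N)$ and is asymptotic to $C(N)$ at every time.
\end{thm}

In \cite{Oz} this is proved under two further hypotheses: positive isotropic
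curvature of $N\times\RR^2$ and a lower bound on $\R^N$. That proof uses the
Ricci flow of the link, entropy estimates and pseudolocality.

We follow instead the Ricci--DeTurck approach of Simon \cite{Sim} and
Schn\"urer, Schulze and Simon \cite{SSS}. Koch and Lamm
\cite[Theorem 4.3]{KL} solve the same equation from any metric
$L^\infty$-close to the Euclidean one, so the fact that curvature hypotheses
can be dropped should be credited to these works.

Our simplification is in the estimates. We run the classical Bernstein
argument, as in \cite{Shi}, with the weight $t$ replaced by
$t+\theta|x|^2$. The small constant $\theta$ compensates for the derivatives
of $g^N$, which may be large. One lemma then gives long time existence, the
curvature bound, smoothness up to $t=0$ away from the tip, and the behavior at
infinity. It replaces the boundary value problems and localized estimates of
\cite{SSS}, and the function spaces and heat kernel estimates of \cite{KL}.

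\subsection{Perelman's functionals on a cone}\label{sec:functionals}

For $u\in C_c^\infty(C(N))$ with $\int u^2=1$, and for $\tau>0$, set
\begin{align*}
\F(u)&=\int\big(4|\nabla u|^2+\R u^2\big),
\qquad\text{where }\ \R=\frac{\R^N-n(n-1)}{r^2},\\
\W(u,\tau)&=\tau\F(u)-\int u^2\log u^2-\frac m2\log(4\pi\tau)-m .
\end{align*}
Integrals are taken against the volume form $r^n\,dr\,dv^N$. These are
Perelman's expressions in the variable $u^2=(4\pi\tau)^{-m/2}e^{-f}$. Define
\[
\lambda^{C(N)}=\inf_u\F(u),\qquad
\mu^{C(N)}(\tau)=\inf_u\W(u,\tau),\qquad
\nu^{C(N)}=\inf_{\tau>0}\mu^{C(N)}(\tau).
\]
For $a>0$, the dilation $u_a(r,x)=a^{m/2}u(ar,x)$ preserves the
normalization, and
\begin{equation}\label{scaling}
\F(u_a)=a^2\F(u),\qquad \W(u_a,\tau)=\W(u,a^2\tau).
\end{equation}
In particular $\mu^{C(N)}(\tau)=\nu^{C(N)}$ for all $\tau$, which is the first
assertion of Theorem \ref{thm:entropy}.

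\section{Finiteness of the $\lambda$ and $\nu$-functionals of cones}
\label{sec:entropy}

In this section, $A$ denotes positive constants depending only on $(N,g^N)$.

\subsection{A ground state formula}

Assume that $N$ is connected (see Note \ref{note:components}). Let
$\varphi>0$ satisfy $(-4\Delta^N+\R^N)\varphi=\lambda^N\varphi$ and
$\int_N\varphi^2=1$. Put
\[
\kappa=\lambda^N-(n-1),\qquad \psi=r^{-\frac{n-1}2}\varphi,\qquad
X=\nabla\log\psi,\qquad Du=\nabla u-uX .
\]
Thus $Du=\psi\nabla(u/\psi)$, $|X|\leqslant A/r$ and
$\langle X,\partial_r\rangle=-\frac{n-1}{2r}$.

\begin{lem}\label{lem:identities}
Every smooth function $u$ on $C(N)$ satisfies
\begin{align}
4|\nabla u|^2+\R u^2&=4|Du|^2+\kappa\frac{u^2}{r^2}+4\dive(u^2X),\label{id1}\\
\frac{u^2}{r}&=-2u\langle Du,\partial_r\rangle+\dive(u^2\partial_r).\label{id2}
\end{align}
\end{lem}

\begin{proof}
From $\Delta=\partial_r^2+\frac nr\partial_r+r^{-2}\Delta^N$ we get
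\[
-4\Delta\psi+\R\psi=\big((n-1)^2+\lambda^N-n(n-1)\big)\frac{\psi}{r^2}
=\kappa\frac\psi{r^2}.
\]
Since $\dive X=\Delta\psi/\psi-|X|^2$, we also have
$|Du|^2+\dive(u^2X)=|\nabla u|^2+u^2\Delta\psi/\psi$. This proves \eqref{id1}.
For \eqref{id2}, combine $\dive\partial_r=n/r$ with
$2u\partial_ru=2u\langle Du,\partial_r\rangle-(n-1)u^2/r$.
\end{proof}

Integrating these identities gives, for $u\in C_c^\infty(C(N))$,
\begin{equation}\label{integrated}
\F(u)=4\int|Du|^2+\kappa\int\frac{u^2}{r^2},
\qquad\qquad
\int\frac{u^2}r\leqslant2\int|u||Du| .
\end{equation}

\subsection{If $\lambda^N<n-1$, then
$\lambda^{C(N)}=\nu^{C(N)}=-\infty$}\label{sec:negative}

Take $u=\psi\,\eta(\log r)$ with $\eta\in C_c^\infty(\RR)$. By
\eqref{integrated},
\begin{equation}\label{test}
\F(u)=\int_\RR\big(4\eta'(s)^2+\kappa\,\eta(s)^2\big)\,ds .
\end{equation}
Since $\kappa<0$, this is negative for $\eta(s)=\eta_0(s/L)$, with
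$\eta_0\neq0$ fixed and $L$ large. Normalize $u$ and let $a\to\infty$ in
\eqref{scaling}. Both $\F(u_a)$ and $\W(u_a,\tau)$ tend to $-\infty$.\qed

\subsection{If $\lambda^N\geqslant n-1$, then $\lambda^{C(N)}=0$ and
$\nu^{C(N)}>-\infty$}\label{sec:positive}

\begin{lem}\label{lem:sobolev}
Every compactly supported Lipschitz function $w$ on $C(N)$ satisfies
\[
\|w\|_{L^{m/n}}\leqslant A\int\Big(|\nabla w|+\frac{|w|}r\Big).
\]
\end{lem}

\begin{proof}
Cover $N$ by finitely many open sets that are bi-Lipschitz diffeomorphic to
open subsets of $\mathbb S^n$. The cones over them are bi-Lipschitz
diffeomorphic to open sectors of $\RR^m$. Let $(\chi_i)$ be a subordinate
partition of unity on $N$. On the cone, $|\nabla\chi_i|\leqslant A/r$. Apply
the Euclidean $L^1$ Sobolev inequality to each $\chi_iw$ and sum.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:entropy}]
Let $\kappa\geqslant0$ and $\int u^2=1$. By \eqref{integrated},
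$\F(u)\geqslant4\int|Du|^2\geqslant0$. Letting $a\to0$ in \eqref{scaling}
gives $\lambda^{C(N)}=0$.

We have $|\nabla u^2|\leqslant2|u||Du|+Au^2/r$. So Lemma \ref{lem:sobolev},
\eqref{integrated} and the Cauchy--Schwarz inequality give
\begin{equation}\label{key}
\|u^2\|_{L^{m/n}}\leqslant A\int\Big(|u||Du|+\frac{u^2}r\Big)
\leqslant A\int|u||Du|\leqslant A\,\F(u)^{1/2}.
\end{equation}
By Jensen's inequality for the probability density $u^2$,
\[
\int u^2\log u^2=n\int u^2\log|u|^{2/n}\leqslant n\log\int|u|^{2m/n}
=m\log\|u^2\|_{L^{m/n}}\leqslant\frac m2\log\big(A\F(u)\big).
\]
With $s=\tau\F(u)>0$, we conclude that
\[
\W(u,\tau)\geqslant s-\frac m2\log(4\pi As)-m .
\]
The right side is bounded below on $s>0$.
\end{proof}

\begin{note}\label{note:components}
If $N$ is disconnected, choose $\varphi$ on each component separately. Then
$\kappa$ is locally constant, with minimum $\lambda^N-(n-1)$. Section
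\ref{sec:positive} is unchanged, and in Section \ref{sec:negative} one works
on a component where the minimum is attained.
\end{note}

\section{Type III flows coming out of cones}

We identify $C(\mathbb S^n)$ with $\RR^m\setminus\{0\}$ by polar coordinates
and write $g^C=\delta+h^C$, where $\delta$ is the Euclidean metric. The
components of $h^C$ are smooth and homogeneous of degree $0$. Let $\epsilon>0$
be a small constant, to be fixed in terms of $m$. For $\beta_1,\beta_2$ close
enough to $1$, the hypothesis of Theorem \ref{thm:flow} gives
$|h^C|\leqslant\epsilon$.

Norms of coordinate derivatives are Euclidean. Unless stated otherwise, $A$
denotes constants depending only on $m$, while $K$ and $K_k$ may also depend
on $g^N$.

The Ricci--DeTurck flow is $\partial_tg=-2\Ric(g)+\mathcal L_Wg$, with
$W^k=g^{ij}\Gamma_{ij}^k$. For $g=\delta+h$ it reads \cite[Lemma 2.1]{Shi}
\begin{equation}\label{deturck}
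Ph=g^{-1}*g^{-1}*\partial h*\partial h,
\qquad P=\partial_t-g^{ab}\partial_a\partial_b,
\end{equation}
where $*$ stands for contractions with constant coefficients. We solve it on
large tori, pass to the limit, and then return to the Ricci flow.

\subsection{A weighted maximum principle}

On the torus $\mathbb T_L=\RR^m/\pi L\mathbb Z^m$, and for
$0<\theta\leqslant1$, define
\[
T=t+\theta\sum_{i=1}^mL^2\sin^2(x_i/L),\qquad b_k=T^{k/2}|\partial^kh| .
\]
Then $|\partial T|\leqslant2\sqrt T$ and $|\partial^2T|\leqslant A$, whatever
$L$ and $\theta$ are.

\begin{lem}\label{lem:bernstein}
There is $c=c(m)\in(0,\frac12)$ with the following property. For every
$k\geqslant0$ and $B\geqslant1$ there are weights $w_0,\dots,w_k\geqslant1$,
depending only on $m,k,B$, such that any smooth solution of \eqref{deturck}
with
\[
b_0\leqslant c\qquad\text{and}\qquad
b_i\leqslant B\ \text{ for }1\leqslant i\leqslant\max(2,k-1)
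\]
satisfies $P\big(\sum_{j=0}^kw_jb_j^2\big)\leqslant0$ for $t>0$.
\end{lem}

\begin{proof}
Since $|h|\leqslant\frac12$, we have
$\frac23\delta\leqslant g^{-1}\leqslant2\delta$, and $|PT|\leqslant A$. By
\eqref{deturck}, $P|h|^2\leqslant(-\frac43+A|h|)|\partial h|^2$. For $c$
small, this gives
\begin{equation}\label{step0}
T\,P(b_0^2)\leqslant-b_1^2 .
\end{equation}

Let $1\leqslant j\leqslant k$. The constants $A_j$ below depend on $m,j,B$.
Differentiating \eqref{deturck} $j$ times expresses $P\partial^jh$ as a sum of
products $\partial^{i_1}h*\dots*\partial^{i_l}h$ with bounded coefficients,
where
\[
1\leqslant i_1\leqslant\dots\leqslant i_l\leqslant j+1,
\qquad i_1+\dots+i_l=j+2 .
\]
The product rule and the bounds on the derivatives of $T$ yield
\[
T\,P(b_j^2)\leqslant-\tfrac43b_{j+1}^2
+A_j\,b_j\Big(b_j+b_{j+1}+\sum b_{i_1}\cdots b_{i_l}\Big).
\]
In each product, all indices but the last are at most
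$\lfloor j/2\rfloor+1\leqslant\max(2,k-1)$, so all factors but the last are at
most $B$. Write $S_j=b_1^2+\dots+b_j^2$. After enlarging $A_j$, Young's
inequality gives
\begin{equation}\label{stepj}
T\,P(b_j^2)\leqslant-b_{j+1}^2+A_jS_j .
\end{equation}

Set $F_0=b_0^2$ and $F_j=b_j^2+(A_j+1)F_{j-1}$. By \eqref{step0},
\eqref{stepj} and induction, $T\,PF_j\leqslant-S_{j+1}$. The function $F_k$ is
the required combination.
\end{proof}

\subsection{An immortal Ricci--DeTurck flow starting at the cone}

\begin{prop}\label{prop:deturck}
If $\epsilon$ is small enough in terms of $m$, then \eqref{deturck} has a
solution $g(t)=\delta+h(t)$ which is smooth on
$\Omega=(\RR^m\times[0,\infty))\setminus\{(0,0)\}$ and equals $g^C$ at $t=0$.
It satisfies $|h|\leqslant\frac12$ and
\begin{align}
t^{k/2}|\partial^kh|&\leqslant A\epsilon
&&\text{for }k=0,1,2,\label{small}\\
|\partial^k(g(t)-g^C)|&\leqslant K_k\,t\,|x|^{-k-2}
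&&\text{for all }k\geqslant0 .\label{decay}
\end{align}
\end{prop}

\begin{proof}
\textbf{1) Initial data.} Fix a smooth cutoff $0\leqslant\chi\leqslant1$,
supported in the unit ball and equal to $1$ near $0$. For $L\geqslant1$, set
\[
h_L(x)=\chi(x/L)\big(1-\chi(Lx)\big)h^C(x)
\]
on the cube $[-\pi L/2,\pi L/2]^m$. This is a smooth tensor on $\mathbb T_L$,
with $|h_L|\leqslant\epsilon$ and $|x|^k|\partial^kh_L|\leqslant K_k$ on the
cube, uniformly in $L$. Let $h$ be a maximal solution of \eqref{deturck} on
$\mathbb T_L$ starting at $h_L$.

At $t=0$ we have $T\leqslant\theta|x|^2$, so $b_k\leqslant\theta^{k/2}K_k$.
Choose $\theta\in(0,1]$, depending on $g^N$ and $\epsilon$ but not on $L$, so
small that $b_1,b_2\leqslant\epsilon$ at $t=0$.

\smallskip
\textbf{2) Estimates.} Let $F=\sum_{j=0}^2w_jb_j^2$ be given by Lemma
\ref{lem:bernstein} with $k=2$ and $B=1$. Initially
$F\leqslant A_*\epsilon^2$, where $A_*=w_0+w_1+w_2$ depends only on $m$.
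Require $A_*\epsilon^2<c^2$. As long as $F\leqslant c^2$, the lemma applies
and $\max F$ does not increase. By continuity, $F\leqslant A_*\epsilon^2$
during the whole existence interval.

Now let $k\geqslant3$, and suppose that $b_1,\dots,b_{k-1}$ are bounded
independently of $t$ and $L$. The lemma and the maximum principle bound
$b_k^2$ by the initial maximum of $\sum_{j\leqslant k}w_jb_j^2$. By induction,
\begin{equation}\label{allk}
b_0,b_1,b_2\leqslant A\epsilon,\qquad b_k\leqslant K_k\quad\text{for all }k,
\end{equation}
independently of $t$ and $L$. Since $T\geqslant t$, the solution would
converge smoothly to a metric at any finite maximal time, and could be
continued. So it exists for all $t\geqslant0$.

\smallskip
\textbf{3) The limit.} Lift the solutions to $\RR^m$ and let $L\to\infty$.
Then $T\to t+\theta|x|^2$ locally uniformly. By \eqref{allk} and
\eqref{deturck}, all space and time derivatives are bounded on compact subsets
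of $\Omega$, uniformly for large $L$. A subsequence therefore converges
smoothly on these subsets to a solution with $g(0)=g^C$ and
$|h|\leqslant c$, and the limit satisfies \eqref{small}.

It also satisfies $|\partial^kh|\leqslant K_k|x|^{-k}$, with new constants.
Then \eqref{deturck} gives $|\partial_t\partial^kh|\leqslant K_k|x|^{-k-2}$,
and integration in time gives \eqref{decay}.
\end{proof}

\subsection{From the Ricci--DeTurck flow to the Ricci flow}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Let $g(t)$ be given by Proposition \ref{prop:deturck}. By \eqref{small}, after
decreasing $\epsilon$ in terms of $m$,
\[
|W|\leqslant\frac1{2\sqrt t},\qquad|\partial W|\leqslant\frac1{4t}.
\]
Define diffeomorphisms $\Phi_t$ of $\RR^m$, for $t>0$, by
$\partial_t\Phi_t=-W(\Phi_t,t)$ and $\Phi_1=\mathrm{id}$. Then
$g_t=\Phi_t^*g(t)$ is a Ricci flow.

\smallskip
\textbf{1) Type III bound and behavior at infinity.} The metric $g_t$ is
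isometric to $g(t)$. It is complete because $|h|\leqslant\frac12$, and
$|\Rm|\leqslant A(|\partial^2h|+|\partial h|^2)\leqslant A/t$. The Christoffel
symbols of $g^C$ are homogeneous of degree $-1$, so \eqref{decay} also holds
for the covariant derivatives of $g^C$. Hence $g_t$ is asymptotic to $C(N)$,
with $\phi=\Phi_t^{-1}$.

\smallskip
\textbf{2) Smooth convergence away from one point.} By the bound on $W$, the
maps $\Phi_t$ converge uniformly as $t\to0$ to a continuous map $\Phi_0$, and
$|\Phi_t-\Phi_0|\leqslant\sqrt t$. By the bound on $\partial W$ and
Gr\"onwall's lemma,
\[
t^{1/4}|x-y|\leqslant|\Phi_t(x)-\Phi_t(y)|
\leqslant|\Phi_0(x)-\Phi_0(y)|+2\sqrt t\qquad(0<t\leqslant1).
\]
If $\Phi_0(x)=\Phi_0(y)$, letting $t\to0$ gives $x=y$. So $\Phi_0$ is
injective. It is also surjective: the points $\Phi_t^{-1}(z)$ stay bounded as
$t\to0$, and $\Phi_0$ sends any of their limit points to $z$.

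Let $p=\Phi_0^{-1}(0)$. For $x\neq p$, the trajectory
$(\Phi_t(x),t)_{0\leqslant t\leqslant1}$ lies in $\Omega$, where $W$ is
smooth. By smooth dependence on initial conditions, $\Phi_t(x)$ is smooth on
$(\RR^m\setminus\{p\})\times[0,1]$, with invertible differential in $x$. Thus
$\Phi_0:\RR^m\setminus\{p\}\to C(N)$ is a diffeomorphism, and
$g_t\to\Phi_0^*g^C$ in $C^\infty_{loc}(\RR^m\setminus\{p\})$.

\smallskip
\textbf{3) Gromov--Hausdorff convergence.} The distances of $g(t)$ and $g^C$
on $\RR^m$ are both within a factor $2$ of the Euclidean one, and
\[
|g(t)-g^C|\leqslant K\min(1,t/|x|^2).
\]
Let $\gamma$ be a minimizing segment for either metric, parametrized by arc
length so that $|\gamma(s)|$ is smallest at $s=0$. Then
$|s|\leqslant2|\gamma(s)-\gamma(0)|\leqslant4|\gamma(s)|$. The lengths of
$\gamma$ in the two metrics therefore differ by at most
\[
K\int_\RR\min(1,16t/s^2)\,ds=16K\sqrt t .
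\]
It follows that the two distance functions differ by $O(\sqrt t)$, uniformly
on $\RR^m\times\RR^m$.
\end{proof}

\appendix

\section{Test functions that reach the tip}\label{app}

In \cite{Oz}, test functions need not have compact support and may be
unbounded at the tip. Call $u$ \emph{admissible} if it is locally Lipschitz on
$C(N)$, if $\int u^2=1$, and if
\[
\F(u)=\lim_{a\to0,\ b\to\infty}\int_{\{a<r<b\}}\big(4|\nabla u|^2+\R u^2\big)
\]
exists in $[-\infty,\infty)$.

\begin{prop}
Theorem \ref{thm:entropy} remains true if the infima are taken over all
admissible functions for which $\W$ is defined, or only over those that are
smooth and positive.
\end{prop}

\begin{proof}
Both classes are invariant under dilation. They contain the normalized
multiples of $\psi\,\eta(\log r)$ with $\eta(s)=e^{-\sigma s^2}$ and
$\sigma>0$. Formula \eqref{test} holds for these functions and gives
$(4\sigma+\kappa)\int\eta^2$. This is finite, and it is negative if
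$4\sigma<-\kappa$. The upper bounds follow from \eqref{scaling} as before.

For the lower bounds, let $\kappa\geqslant0$ and let $u$ be admissible. Set
$I(\rho)=\int_{\{r=\rho\}}u^2$. Identities \eqref{id1} and \eqref{id2} hold
almost everywhere. Integrating them over $\{a<r<b\}$ gives
\begin{align*}
\int\big(4|\nabla u|^2+\R u^2\big)
&\geqslant4\int|Du|^2+2(n-1)\Big(\frac{I(a)}a-\frac{I(b)}b\Big),\\
\int\frac{u^2}r&\leqslant2\int|u||Du|+I(b)-I(a).
\end{align*}
The terms at $r=a$ have the favorable sign and can be dropped. Since
$\int_0^\infty I=1$, we can let $b\to\infty$ along a sequence on which
$I(b)\to0$. We obtain, on the whole cone,
\[
4\int|Du|^2\leqslant\F(u),\qquad\int\frac{u^2}r\leqslant2\int|u||Du|<\infty .
\]

Lemma \ref{lem:sobolev} extends to any locally Lipschitz $w$ for which its
right side is finite. Indeed, take $\zeta\in C_c^\infty(\RR)$ equal to $1$
near $0$, apply the lemma to $\zeta(L^{-1}\log r)\,w$, and let $L\to\infty$.
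The gradient of the cutoff is at most $A/(Lr)$, so its contribution vanishes
in the limit. Hence \eqref{key} holds for $u$, and the proof ends as in
Section \ref{sec:positive}.
\end{proof}

\end{document}
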